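\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The density of states and the probability distribution]{Dependence of the density of states on the probability distribution: a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hislop and Marx on the continuity of the density of states measure and the integrated density of states in the single-site probability measure. It covers lattice models with non-compactly supported measures and continuum models with compactly supported measures. We exchange the measure one site at a time in a finite box. All eigenvalues then move in the same direction, and their displacement is controlled by the trace and interlacing on $\Z^d$, and by the Feynman-Kac formula on $\R^d$. The resulting bounds for the density of states measure are linear in the bounded Lipschitz distance. They need no moment condition on the lattice and no smoothness of the single-site potential in the continuum.
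\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec_intro}

In \cite{HM1,HM2}, Hislop and Marx quantified how the density of states of a random Schr\"odinger operator depends on the law of the random variables. This note contains an elementary proof of the two main theorems of \cite{HM2}, with stronger conclusions.

The theorems concern the lattice model
\begin{equation}\label{eq_disc}
H_\omega=-\Delta+V_\omega,\qquad V_\omega=\sum_{j\in K\Z^d}\omega_jP_j,\qquad\text{on }\ell^2(\Z^d),
\end{equation}
where the $P_j$ are coordinate projections of rank $N=K^d$, and the continuum model
\begin{equation}\label{eq_cont}
H_\omega=-\Delta+V_\omega,\qquad V_\omega=\sum_{j\in\Z^d}\omega_j\,\phi(\cdot-j),\qquad\text{on }L^2(\R^d).
\end{equation}
In both cases $d\ge1$, and the $\omega_j$ are independent with common law $\nu$, the \emph{single-site measure}. Precise hypotheses are in section \ref{sec_results}. To treat the models together, in the continuum we put $N=1$ and let $P_0$ be multiplication by the indicator function of $[-\frac12,\frac12]^d$. The \emph{density of states measure} (DOSm) and the \emph{integrated density of states} (IDS) are then
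\begin{equation}\label{eq_dos}
n_\nu(f):=\frac1N\,\E_\nu\Tr\big(P_0f(H_\omega)P_0\big),\qquad N_\nu(E):=n_\nu((-\infty,E]).
\end{equation}
The DOSm is a probability measure on the lattice and a locally finite measure in the continuum.

\subsection{Context and outline of the proof}\label{sec_context}

Let $\epsilon$ be the distance between two single-site measures. The proof in \cite{HM2} works with the local trace in \eqref{eq_dos}. It removes the potential outside a box of size $L$, at a cost $O(1/L)$ obtained from Combes-Thomas estimates and the Helffer-Sj\"ostrand formula. It then changes the law of the remaining variables one by one, at a cost $O(L^d\epsilon)$. Balancing the two errors gives $\epsilon^{1/(1+d)}$.

We keep the one-by-one exchange, but apply it to the full trace of the operator restricted to a box. There are again two steps.

\begin{description}
\item[Step 1 - Reduction to one site] If each exchange costs $O(\epsilon)$, then division by the volume cancels the number of exchanges. The bound is independent of the box, and the infinite-volume limit needs no rate of convergence.
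\item[Step 2 - Lipschitz property by monotonicity] Raising one variable raises every eigenvalue. So if $|f'|\le h'$, the trace of $f(H)$ changes by no more than the trace of $h(H)$. We choose $h$ for which this change can be read off: a linear function and a primitive of $|f'|$ on the lattice, and an exponential in the continuum.
\end{description}

For the DOSm, the tools are the min-max principle, the Feynman-Kac formula, and the continuity theorems for Fourier and Laplace transforms. The bounds for the IDS also require a modulus of continuity in the energy. On the lattice we prove one in section \ref{sec_app}. In the continuum we quote the theorem of Bourgain and Klein \cite{BK}, as is done in \cite{HM2}.

\subsection{Topologies and the metric}

Let $\cP(I)$ be the set of Borel probability measures on a closed interval $I\subseteq\R$, and let $\cP_{1;C}(I)$ consist of those with $\int|x|\dd\nu(x)\le C$. Single-site measures carry the weak topology, defined by bounded continuous test functions. Density of states measures carry the vague topology, defined by test functions in $C_c(\R)$. The weak topology is induced by the metric \cite{Dudley}
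\begin{equation}\label{eq_dw}
d_w(\nu_1,\nu_2):=\sup\big\{|\nu_1(g)-\nu_2(g)|:\|g\|_{\Lip}\le1\big\},\qquad\|g\|_{\Lip}:=\|g\|_\infty+\|g'\|_\infty .
\end{equation}
For measures in $\cP(I)$ it does not matter whether the Lipschitz functions $g$ are defined on $I$ or on $\R$, since they can be extended by constants. Throughout, we write
\[
\epsilon:=d_w(\nu_1,\nu_2).
\]

\subsection{Statements of the main results}\label{sec_results}
\mbox{}

\medskip
\noindent{\bf Discrete models on $\ell^2(\Z^d)$.}

\begin{description}
\item[{[Disc]}] In \eqref{eq_disc}, $K\in\N$, the operator $P_j$ projects onto the sites of $j+\{0,\dots,K-1\}^d$, and $(\Delta\psi)(x)=\sum_{|y-x|=1}\psi(y)$. The single-site measures belong to $\cP(\R)$.
\end{description}

\begin{theorem}\label{thm_disc}
Assume {\bf[Disc]}, and let $C>0$.
\begin{itemize}
\item[(i)] The map $\nu\mapsto n_\nu$ is continuous on $\cP(\R)$. For each $E\in\R$, the map $\nu\mapsto N_\nu(E)$ is continuous on $\cP_{1;C}(\R)$.
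\item[(ii)] For all $\nu_1,\nu_2\in\cP(\R)$ and every Lipschitz function $f$ with $f'\in L^1(\R)$,
\[
|n_{\nu_1}(f)-n_{\nu_2}(f)|\le\big(\|f'\|_\infty+\|f'\|_1\big)\,\epsilon .
\]
\item[(iii)] If $\nu_1,\nu_2\in\cP_{1;C}(\R)$ and $0<\epsilon<1$, then for all $E\in\R$,
\[
|N_{\nu_1}(E)-N_{\nu_2}(E)|\le\frac{2(2d+1+C+|E|)}{\log(1/\epsilon)} .
\]
\end{itemize}
\end{theorem}

\begin{remark}
This contains the lattice theorem of \cite{HM2}. There, part (ii) is stated for measures in $\cP_{1;C}(\R)$ with $\epsilon<(2/3)^{1+d}$ and for $f\in C_c^{d+3}(\R)$ supported in $[-r,r]$, $r\ge1$. The bound is a constant times $r^{d+3}\|f\|_{C^{d+3}}\,\epsilon^{1/(1+d)}$, while ours is at most $3r\|f'\|_\infty\,\epsilon$. Part (iii) is stated there for measures in $\cP_{1;C}([A,\infty))$, with a constant that is uniform for $E\le E_0$. This follows because both IDS vanish for $E<A-2d$, and otherwise $|E|\le\max\{|A|+2d,|E_0|\}$.
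\end{remark}

\medskip
\noindent{\bf Continuum models on $L^2(\R^d)$.}

\begin{description}
\item[{[Cont]}] In \eqref{eq_cont}, $\phi\ge0$ is a compactly supported Borel function with $\sum_j\phi(\cdot-j)\le1$. The single-site measures belong to $\cP([-C,C])$ for a fixed $C>0$.
\end{description}
Thus $|V_\omega|\le C$ and $\int\phi\le1$. Any bounded, compactly supported $\phi\ge0$ can be normalized in this way by rescaling the $\omega_j$.

\begin{theorem}\label{thm_cont}
Assume {\bf[Cont]}, and let $\nu_1,\nu_2\in\cP([-C,C])$.
\begin{itemize}
\item[(i)] The map $\nu\mapsto n_\nu$ is continuous on $\cP([-C,C])$. For each $E\in\R$, the map $\nu\mapsto N_\nu(E)$ is continuous at every $\nu$ for which $N_\nu$ is continuous at $E$.
\item[(ii)] For $r>0$ and every Lipschitz function $f$ vanishing on $[r,\infty)$,
\[
|n_{\nu_1}(f)-n_{\nu_2}(f)|\le(1+C)(r+C)^{d/2}\,\|f'\|_\infty\,\epsilon .
\]
\item[(iii)] Let $d\le3$, and put $\gamma_1=1$, $\gamma_2=\frac14$, $\gamma_3=\frac18$. For each $E_0\in\R$ there is a constant $c=c(d,C,E_0)$ such that, if $0<\epsilon<1$ and $E\le E_0$,
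\[
|N_{\nu_1}(E)-N_{\nu_2}(E)|\le\frac{c}{[\log(1/\epsilon)]^{\gamma_d}} .
\]
\end{itemize}
\end{theorem}

\begin{remark}
This contains the continuum theorem of \cite{HM2}. There, $0\le\phi\le1$ is supported in the unit cube and is of class $C^k$ with $k>\max\{d-2,(4+2d)/3\}$. For $f\in C_c^{d+3}(\R)$ supported in $[-r,r]$, $r\ge1$, and $\epsilon<(2/3)^{1+d}$, the bound in (ii) is a constant times $r^{2(k+1)}\|f\|_{C^{d+3}}\,\epsilon^{1/(1+d)}$. This follows from ours, since $2(k+1)>d/2$. Parts (i) and (iii) have the same conclusions as here.
\end{remark}

The closest earlier proof is that of Shamis \cite{Shamis}. She obtained bounds that are linear in the Kantorovich-Rubinstein distance $d_{KR}(\nu_1,\nu_2)$, both on the lattice and in the continuum. For measures supported in a fixed compact interval, $d_{KR}$ and $d_w$ are comparable, so the exponent $1$ in parts (ii) is already known in that case. Other proofs for the lattice with compactly supported measures are due to Kachkovskiy (reported in \cite{HM2}) and to Hislop and Marx \cite{HM3}.

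Like Shamis, we work in finite volume and add up the displacements of the eigenvalues. Her argument couples the two potentials by Kantorovich-Rubinstein duality and applies a Ky Fan inequality to their difference. In the continuum it uses the version of that inequality for compact operators, together with trace-norm bounds for differences of powers of resolvents. These bounds are proved site by site from the Birman-Solomyak formula and Hilbert-Schmidt estimates. Here we only ever compare operators that are ordered, and none of these tools is needed. We also obtain Theorem \ref{thm_disc} in the metric $d_w$, which does not control $d_{KR}$ on $\cP_{1;C}(\R)$. Indeed, the measures $\delta_0$ and $(1-\frac1m)\delta_0+\frac1m\delta_m$ have $d_{KR}=1$ and $d_w\le2/m$.

The individual ingredients are classical. The exchange of one variable at a time is Lindeberg's, and it is used for this problem in \cite{HM1,HM2}. Lemma \ref{lem_limit} is standard \cite{PF}; we include its proof for completeness. The Feynman-Kac estimate in section \ref{sec_lip_cont} is of the kind used for Laplace transforms of spectral shift functions in \cite{KS,HMu}. The passage from the DOSm to the IDS follows \cite{HM1,Shamis}.

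\section{Step 1 - Reduction to one site}\label{sec_step1}

On the lattice, let $\Lambda_L=\{0,\dots,KL-1\}^d$ and let $H_{\omega,L}$ be the compression of $H_\omega$ to $\ell^2(\Lambda_L)$. In the continuum, let $\Lambda_L=(-\frac12,L-\frac12)^d$ and let $H_{\omega,L}$ be the Dirichlet restriction of $H_\omega$ to $\Lambda_L$. In both cases $|\Lambda_L|=NL^d$, and $H_{\omega,L}$ depends on $m_L=L^d(1+o(1))$ of the variables $\omega_j$. Define
\[
n_{\nu,L}(f):=|\Lambda_L|^{-1}\,\E_\nu\Tr f(H_{\omega,L}).
\]
Writing $\chi_B$ for the indicator function of $B$, translation invariance gives
\begin{equation}\label{eq_transl}
n_\nu(f)=|\Lambda_L|^{-1}\,\E_\nu\Tr\big(\chi_{\Lambda_L}f(H_\omega)\chi_{\Lambda_L}\big).
\end{equation}

\subsection{The infinite-volume limit}

We use the Feynman-Kac formula in the following form \cite{Simon,BHL}. Let $V$ be a bounded real Borel function on $\R^d$, let $\Lambda$ be an open cube or $\R^d$, and let $\Delta_\Lambda$ be the Dirichlet Laplacian. For $\tau>0$ and a bounded Borel set $B\subseteq\Lambda$,
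\begin{equation}\label{eq_FK}
\Tr\big(\chi_Be^{-\tau(-\Delta_\Lambda+V)}\chi_B\big)=(4\pi\tau)^{-d/2}\int_B\mathbf E\Big[e^{-\int_0^\tau V(x+\beta_u)\dd u}\,;\;x+\beta\subset\Lambda\Big]\dd x .
\end{equation}
Here $\mathbf E$ and $\mathbf P$ refer to the bridge $(\beta_u)_{0\le u\le\tau}$ from $0$ to $0$ of Brownian motion with generator $\Delta$, and the expectation is restricted to paths that stay in $\Lambda$.

Since $e<\sqrt{4\pi}$, we have for $r>0$
\begin{equation}\label{eq_tau}
e^{\tau(r+C)}(4\pi\tau)^{-d/2}\le(r+C)^{d/2}\qquad\text{when }\tau=(r+C)^{-1}.
\end{equation}
Under {\bf[Cont]}, formula \eqref{eq_FK} therefore yields the a priori bound
\begin{equation}\label{eq_apriori}
N_\nu(r)\le e^{\tau r}\,n_\nu(e^{-\tau\,\cdot})\le(r+C)^{d/2}.
\end{equation}

\begin{lemma}\label{lem_limit}
As $L\to\infty$, $n_{\nu,L}\to n_\nu$ weakly under {\bf[Disc]} and vaguely under {\bf[Cont]}.
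\end{lemma}

\begin{proof}
1. On the lattice, let $\Gamma$ be the part of $-\Delta$ that connects $\Lambda_L$ to its complement. It involves $2d(KL)^{d-1}$ bonds, so its trace norm satisfies $\|\Gamma\|_1\le4d(KL)^{d-1}$. By Duhamel's formula, $\|e^{i\tau H_\omega}-e^{i\tau(H_\omega-\Gamma)}\|_1\le|\tau|\,\|\Gamma\|_1$ for $\tau\in\R$. Taking the trace over $\ell^2(\Lambda_L)$ and using \eqref{eq_transl}, we get
\[
|n_\nu(e^{i\tau\,\cdot})-n_{\nu,L}(e^{i\tau\,\cdot})|\le4d|\tau|/(KL).
\]
L\'evy's continuity theorem gives weak convergence.

2. In the continuum, apply \eqref{eq_FK} with $B=\Lambda_L$, once for $\Lambda=\R^d$ and once for $\Lambda=\Lambda_L$. The two expressions differ only through paths that leave $\Lambda_L$. Hence, for each $\tau>0$,
\[
|n_\nu(e^{-\tau\,\cdot})-n_{\nu,L}(e^{-\tau\,\cdot})|\le\frac{e^{\tau C}}{(4\pi\tau)^{d/2}L^d}\int_{\Lambda_L}\mathbf P\big(\max_u|\beta_u|\ge\dist(x,\partial\Lambda_L)\big)\dd x\longrightarrow0 .
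\]
All these measures are supported in $[-C,\infty)$, so convergence of their Laplace transforms implies vague convergence \cite[section XIII.1]{Feller}.
\end{proof}

\subsection{Exchanging one variable at a time}

Put $I=\R$ under {\bf[Disc]} and $I=[-C,C]$ under {\bf[Cont]}. Fix $L$, one of the $m_L$ sites $j$, and values $\omega_i\in I$ for all $i\ne j$. Write $H(t)$ for $H_{\omega,L}$ with $\omega_j=t$. We call
\begin{equation}\label{eq_g}
g(t):=\Tr f(H(t)),\qquad t\in I,
\end{equation}
a \emph{one-site function} of $f$.

\begin{prop}\label{prop_exchange}
Let $f$ be bounded and continuous under {\bf[Disc]}, or $f\in C_c(\R)$ under {\bf[Cont]}. If every one-site function $g$ of $f$ satisfies $\|g-g(0)\|_{\Lip}\le\kappa$, then
\[
|n_{\nu_1}(f)-n_{\nu_2}(f)|\le\kappa\,\epsilon/N\qquad\text{for all }\nu_1,\nu_2\in\cP(I).
\]
\end{prop}

\begin{proof}
By hypothesis, $\Tr f(H_{\omega,L})$ is a bounded continuous function of its $m=m_L$ variables. Integrate it against
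\[
\nu_1^{\otimes m}-\nu_2^{\otimes m}=\sum_{k=1}^m\nu_1^{\otimes(k-1)}\otimes(\nu_1-\nu_2)\otimes\nu_2^{\otimes(m-k)} .
\]
In the $k$-th term, integrate over the $k$-th variable first. The result is $(\nu_1-\nu_2)(g-g(0))$ for a one-site function $g$, and by \eqref{eq_dw} its modulus is at most $\kappa\epsilon$. Hence $|n_{\nu_1,L}(f)-n_{\nu_2,L}(f)|\le\kappa\epsilon\,m_L/|\Lambda_L|$. Let $L\to\infty$ and use Lemma \ref{lem_limit}.
\end{proof}

\section{Step 2 - Lipschitz property by monotonicity}\label{sec_step2}

Let $g$ be as in \eqref{eq_g}, and let $s<t$ be points of $I$. List the eigenvalues of $H(s)$ as $a_1\le a_2\le\cdots$ and those of $H(t)$ as $b_1\le b_2\le\cdots$. Since $H(s)\le H(t)$, the min-max principle gives $a_k\le b_k$ for all $k$. Consequently, if $f$ and $h$ are locally Lipschitz and $|f'|\le h'$ almost everywhere, then
\begin{equation}\label{eq_key}
|g(t)-g(s)|\le\sum_k\int_{a_k}^{b_k}|f'|\le\sum_k\big(h(b_k)-h(a_k)\big).
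\end{equation}
It remains to choose $h$.

\subsection{Lipschitz property for discrete models}

\begin{prop}\label{prop_disc}
Assume {\bf[Disc]}, and let $f$ be Lipschitz with $f'\in L^1(\R)$. Every one-site function of $f$ satisfies
\[
|g(t)-g(s)|\le N\min\big\{\|f'\|_\infty\,|t-s|,\ \|f'\|_1\big\}.
\]
\end{prop}

\begin{proof}
1. Take $h(E)=\|f'\|_\infty E$ in \eqref{eq_key}. The first bound follows from
\[
\sum_k(b_k-a_k)=\Tr\big(H(t)-H(s)\big)=N(t-s).
\]

2. Take $h(E)=\int_{-\infty}^E|f'|$, so that $0\le h\le\|f'\|_1$. The difference $H(t)-H(s)$ has rank $N$, so the min-max principle gives $b_k\le a_{k+N}$, where $a_k:=+\infty$ for $k>|\Lambda_L|$. The right side of \eqref{eq_key} is therefore at most $\sum_{k=1}^{|\Lambda_L|}\big(h(a_{k+N})-h(a_k)\big)$. This sum telescopes and is at most $N\|f'\|_1$.
\end{proof}

\subsection{Lipschitz property for continuum models}\label{sec_lip_cont}

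\begin{prop}\label{prop_cont}
Assume {\bf[Cont]}. Let $r>0$, and let $f$ be Lipschitz and vanish on $[r,\infty)$. Every one-site function of $f$ satisfies
\[
|g(t)-g(s)|\le(r+C)^{d/2}\,\|f'\|_\infty\,|t-s| .
\]
\end{prop}

\begin{proof}
Let $\tau=(r+C)^{-1}$ and take $h(E)=-\tau^{-1}\|f'\|_\infty\,e^{\tau(r-E)}$. Then $h'\ge\|f'\|_\infty$ on $(-\infty,r]$ and $h'\ge0$ everywhere, so \eqref{eq_key} gives
\[
|g(t)-g(s)|\le\tau^{-1}e^{\tau r}\,\|f'\|_\infty\big(\Tr e^{-\tau H(s)}-\Tr e^{-\tau H(t)}\big).
\]
Express both traces by \eqref{eq_FK}. The potential of $H(s)$ is at least $-C$, and that of $H(t)$ exceeds it by $(t-s)\phi(\cdot-j)$. Using $1-e^{-y}\le y$ and integrating over $x$ first, we find
\begin{align*}
\Tr e^{-\tau H(s)}-\Tr e^{-\tau H(t)}
&\le\frac{e^{\tau C}}{(4\pi\tau)^{d/2}}\int_{\R^d}\mathbf E\Big[(t-s)\int_0^\tau\phi(x+\beta_u-j)\dd u\Big]\dd x\\
&=\frac{e^{\tau C}}{(4\pi\tau)^{d/2}}\,(t-s)\,\tau\int\phi .
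\end{align*}
The claim follows from $\int\phi\le1$ and \eqref{eq_tau}.
\end{proof}

\section{Proof of the main theorems}

We prove Theorems \ref{thm_disc} and \ref{thm_cont} together.

\subsection{The density of states measure}

On the lattice, Proposition \ref{prop_disc} shows that Proposition \ref{prop_exchange} applies with $\kappa=N(\|f'\|_\infty+\|f'\|_1)$. This is Theorem \ref{thm_disc}(ii).

In the continuum, the values of $f$ below $-C$ play no role, so we may take $f$ compactly supported. On $[-C,C]$ we have $\|g-g(0)\|_\infty\le C\|g'\|_\infty$. By Proposition \ref{prop_cont} we may thus take $\kappa=(1+C)(r+C)^{d/2}\|f'\|_\infty$. This is Theorem \ref{thm_cont}(ii).

Every $f\in C_c(\R)$ is a uniform limit of Lipschitz functions supported in one interval $[-r,r]$. The mass $n_\nu([-r,r])$ is bounded uniformly in $\nu$, by $1$ on the lattice and by \eqref{eq_apriori} in the continuum. So $\nu\mapsto n_\nu(f)$ is a uniform limit of continuous functions. This proves the assertions on the DOSm in parts (i).

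\subsection{The integrated density of states}

Let $0<\epsilon<1$, $\delta=\sqrt\epsilon$, and $E\le E_0$. Let $f_E$ be the continuous function that equals $1$ on $(-\infty,E]$, vanishes on $[E+\delta,\infty)$, and is linear in between. Then $\|f_E'\|_\infty=1/\delta$ and $\|f_E'\|_1=1$. By parts (ii),
\[
|n_{\nu_1}(f_E)-n_{\nu_2}(f_E)|\le c_0\sqrt\epsilon,
\]
with $c_0=2$ on the lattice and $c_0=(1+C)(|E_0|+1+C)^{d/2}$ in the continuum. The same holds for $f_{E-\delta}$. Since $n_\nu(f_{E-\delta})\le N_\nu(E)\le n_\nu(f_E)$ for every $\nu$, we obtain
\[
N_{\nu_1}(E-\delta)-c_0\sqrt\epsilon\le N_{\nu_2}(E)\le N_{\nu_1}(E+\delta)+c_0\sqrt\epsilon ,
\]
and hence
\begin{equation}\label{eq_ids}
|N_{\nu_1}(E)-N_{\nu_2}(E)|\le n_{\nu_1}\big([E-\sqrt\epsilon,E+\sqrt\epsilon]\big)+c_0\sqrt\epsilon .
\end{equation}
If $N_{\nu_1}$ is continuous at $E$, the right side tends to $0$ with $\epsilon$. This completes Theorem \ref{thm_cont}(i).

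On the lattice, Lemma \ref{lem_log} below bounds the first term in \eqref{eq_ids} by $2(2d+C+|E|)/\log(1/\epsilon)$. As $\sqrt\epsilon\le1/\log(1/\epsilon)$, this proves Theorem \ref{thm_disc}(iii), and with it the rest of Theorem \ref{thm_disc}(i).

In the continuum we use the theorem of Bourgain and Klein \cite[Theorem 1.1]{BK}. For $d\le3$ and potentials bounded by $C$, it gives a constant $c_1=c_1(d,C,E_0)$ such that
\begin{equation}\label{eq_BK}
n_\nu([E,E+\delta])\le\frac{c_1}{[\log(1/\delta)]^{\gamma_d}}\qquad\text{for all }E\le E_0\text{ and }0<\delta\le\tfrac12 .
\end{equation}
For $\epsilon\le\frac14$, apply \eqref{eq_BK} to the two halves of the interval in \eqref{eq_ids}, and use $\sqrt\epsilon\le2[\log(1/\epsilon)]^{-\gamma_d}$. This gives Theorem \ref{thm_cont}(iii). For $\frac14<\epsilon<1$ the same bound follows from \eqref{eq_apriori}, after enlarging the constant. \qed

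\begin{remark}
The estimate \eqref{eq_BK} enters only in Theorem \ref{thm_cont}(iii), exactly as in \cite{HM2,Shamis}. An estimate of this kind is inherent in that statement. If $\sum_j\phi(\cdot-j)\equiv1$, translating $\nu$ by $\delta$ translates $n_\nu$ by $\delta$ and moves $\nu$ by at most $\delta$ in $d_w$. So for these models part (iii) itself implies \eqref{eq_BK}.
\end{remark}

\section{Appendix: Log-H\"older continuity for unbounded lattice potentials}\label{sec_app}

Log-H\"older continuity of the IDS on the lattice is due to Craig and Simon \cite{CS}. We need it for unbounded potentials, with a constant controlled by the first moment, and we give a direct proof. It is a finite-matrix form of their idea that a lower bound on a determinant leaves room for few small eigenvalues. The same mechanism appears in \cite{Luck}.

\begin{lemma}\label{lem_log}
Assume {\bf[Disc]}, and let $\nu\in\cP_{1;C}(\R)$. For all $E\in\R$ and $0<\delta<1$,
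\[
n_\nu([E-\delta,E+\delta])\le\frac{2d+C+|E|}{\log(1/\delta)} .
\]
\end{lemma}

\begin{proof}
1. Let $\ell=KL\ge2$, and let $M=H_{\omega,L}-E$ have singular values $s_1\ge s_2\ge\cdots$. The set $S=\{x\in\Lambda_L:x_1\le\ell-2\}$ has $q=\ell^d-\ell^{d-1}$ elements. With $e_1$ the first unit vector, consider the submatrix
\[
\big(M(x,y+e_1)\big)_{x,y\in S}.
\]
Its diagonal entries equal $-1$. If $y\ne x$ and $y_1\ge x_1$, then $y+e_1$ is neither $x$ nor a neighbor of $x$, and the entry vanishes. When $S$ is ordered by the first coordinate, the submatrix is therefore triangular, with determinant $\pm1$. Its $k$-th singular value is at most $s_k$, so
\[
1\le s_1s_2\cdots s_q .
\]

2. Let $p$ be the number of eigenvalues of $H_{\omega,L}$ in $(E-\delta,E+\delta)$. At least $p-\ell^{d-1}$ of the factors $s_1,\dots,s_q$ are less than $\delta$. Bound each of the other factors by $s_k\le e^{s_k}$ and take logarithms:
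\[
(p-\ell^{d-1})\log(1/\delta)\le\sum_ks_k\le\sum_{x,y}|M(x,y)|\le\sum_{x\in\Lambda_L}\big(2d+|E|+|V_\omega(x)|\big).
\]
Taking expectations and dividing by $\ell^d$, we get
\[
n_{\nu,L}\big((E-\delta,E+\delta)\big)\le\frac1\ell+\frac{2d+C+|E|}{\log(1/\delta)} .
\]
The interval is open, so by Lemma \ref{lem_limit} the bound passes to the limit $L\to\infty$. For the closed interval, apply it with $\delta'>\delta$ and let $\delta'\downarrow\delta$.
\end{proof}

\end{document}
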